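\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rt}{{\rr^3}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\vip}{\vskip.2cm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Failure of the particle approximation of the Landau equation]
{Failure of the particle approximation of the Landau equation for the Coulomb potential}
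\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system of $n$ particles with independent noises that is classically used to
approximate the spatially homogeneous Landau equation. It is known to be consistent for Maxwell
molecules and moderately soft potentials. We prove that it is not consistent in the Coulomb case
once the cutoff is removed. As the cutoff vanishes, the system converges to an explicit system of
coalescing diffusions. Given any smooth, rapidly decaying solution of the Landau equation, even a
Maxwellian, the empirical measure moves away from it by an amount independent of $n$, with a
probability exponentially close to one. We also show that any smooth mean-field limit must solve
another equation, which couples the Landau dynamics with Smoluchowski's coagulation equation.
\end{abstract}

\maketitle

\section{Introduction and main results}

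\subsection{The equation}

For $z\in\rt\setminus\{0\}$, let $a(z)=|z|^{-3}(|z|^2I-z\otimes z)$ and
$b(z)=\dv a(z)=-2|z|^{-3}z$. The spatially homogeneous Landau equation for the Coulomb potential is
\begin{equation}\label{landau}
\partial_t f=\tfrac12\nabla^2:\big[(a*f)f\big]-\dv\big[(b*f)f\big],
\end{equation}
where $f_t$ is the density of velocities in a plasma. Other potentials are obtained by replacing
$|z|^{-3}$ with $|z|^\gamma$, but $\gamma=-3$ is the physical case. In this case,
\begin{equation}\label{ident}
a=\nabla^2|z|,\qquad \tr a=2/|z|,\qquad \nabla\tr a=b,\qquad \dv b=-8\pi\delta_0 .
\end{equation}

We call {\it regular path} a family $(\rho_t)_{t\in[0,T]}$ of probability densities which is
continuous with values in the Schwartz space $\cS(\rt)$. Maxwellians are regular solutions of
(\ref{landau}). So are the global solutions of Guillen-Silvestre \cite{gs}, restarted from any
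positive time.

\subsection{Notation}

For $3\times3$ matrices, we set $M:N=\sum_{i,j}M_{ij}N_{ij}$ and $M^\circ=M-\frac13(\tr M)I$. We
write $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$, and $\cW_1$ is the Wasserstein distance of
order $1$. For $k,l\geq1$, we introduce
\begin{equation}\label{const}
\begin{gathered}
\theta_k=\frac{2}{3k-1},\qquad \Theta_k(M)=\theta_kM^\circ+\tfrac13(\tr M)I,\\
c_k=\frac{4\pi}{3}(5-2\theta_k),\qquad \kappa_{kl}=lc_k+kc_l .
\end{gathered}
\end{equation}
The map $\Theta_1$ is the identity. Each $\Theta_k$ preserves the trace, and does not decrease the
smallest eigenvalue of a symmetric matrix.

\begin{defi}\label{cutoff}
A cutoff is a family of functions $\alpha_\e:\rr_+\to(0,\infty)$, $\e\in(0,1]$, such that
$\alpha_\e(r)\geq c(r+\e)^{-3}$ for some $c>0$, and such that
$$
a_\e(z)=\alpha_\e(|z|)(|z|^2I-z\otimes z),\qquad b_\e(z)=\dv a_\e(z)=-2\alpha_\e(|z|)z
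$$
belong to $C^2_b$ and tend to $a,b$ uniformly on $\{|z|\geq\eta\}$ as $\e\to0$, for each $\eta>0$.
\end{defi}

This covers the cutoff of \cite[Section 4]{f}, as well as $\alpha_\e(r)=(r^2+\e^2)^{-3/2}$.

\subsection{Known results}

Let $(X_0^i)_{i\leq n}$ be i.i.d. with law $f_0$, and let $(W^i)_{i\leq n}$ be independent Brownian
motions. Fournier \cite{f} proposed to approximate (\ref{landau}) by
\begin{equation}\label{sden}
dX^i_t=\big[a_\e*\mu^{n,\e}_t(X^i_t)\big]^{\frac12}dW^i_t+b_\e*\mu^{n,\e}_t(X^i_t)dt,
\qquad \mu^{n,\e}_t=\frac1n\sum_{i=1}^n\delta_{X^i_t}.
\end{equation}
This system has the same law as that of Fontbona-Gu\'erin-M\'el\'eard \cite{fgm}, which is driven
by $n^2$ Brownian motions. For Maxwell molecules, rates of convergence are given in \cite{fgm,f} and
in Carrillo-Feng-Guo-Jabin-Wang \cite{cfgjw}.

Whether one can do without a cutoff for soft potentials is asked in \cite[Section 4]{f}, where a
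positive answer is expected at least when $\gamma\in(-2,0]$. In that range, Fournier-Hauray
\cite{fh} proved the propagation of chaos, with a regularization that may vanish arbitrarily fast.

There is a second particle system, of Kac type, in which each pair of particles receives opposite
noises, see Miot-Pulvirenti-Saffirio \cite{mps} and Fournier-Guillin \cite{fg}. For that system
the Coulomb case is now settled. Propagation of chaos was proved by Feng-Wang \cite{fw} without
cutoff, and by Tabary \cite{t} with an arbitrarily small cutoff. A rate was then obtained by
Feng-Wang \cite{fw2}. These proofs rely on the symmetry of the generator, and the discussions in
\cite{fw,t} leave the Coulomb case open for (\ref{sden}).

We show here that the analogous result for (\ref{sden}) is false.

\subsection{Coalescence}\label{heur}

We first describe the mechanism heuristically. Let $r$ be the distance between two particles. Their
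mutual interaction adds no noise to $r$, and adds the drift $-2/(nr^2)$. (In the Kac system, this
drift vanishes.) Below the scale $r\simeq1/n$, this attraction beats the diffusion created by the
other particles, and the pair collapses. The flux through a small sphere is $8\pi/n$ per unit of
density. Since each particle has $n$ possible partners, it is captured at rate $8\pi f_t$, which
does not tend to $0$. A cluster of captured particles then does not diffuse like a single particle:
its fast internal motion makes its diffusion matrix more isotropic.

\vip

We now define the resulting process. A {\it state} is a pair $(\pi,x)$, where $\pi$ is a partition
of $\{1,\dots,n\}$ and $x=(x_u)_{u\in\pi}\in(\rt)^\pi$. The elements $u$ of $\pi$ are called {\it
clusters}, and $k_u$ is the cardinality of $u$. All the particles of $u$ have the velocity $x_u$.
Thus a state determines a point of $(\rt)^n$, and an empirical measure
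$\mu=\frac1n\sum_uk_u\delta_{x_u}$.

Given $y\in(\rt)^n$, we group its equal coordinates into clusters and we solve
\begin{equation}\label{sdec}
dx_u=\big[\Theta_{k_u}(A_u)\big]^{\frac12}dW_u+B_udt,
\end{equation}
with independent Brownian motions $W_u$, and with
$$
A_u=\frac1n\sum_{v\neq u}k_va(x_u-x_v),\qquad B_u=\frac1n\sum_{v\neq u}k_vb(x_u-x_v).
$$
Let $\sigma_\eta$ be the first time two clusters are at distance at most $\eta$, and let
$\zeta=\lim_{\eta\to0}\sigma_\eta$. We check in Lemma \ref{wp} that if there are at least two
clusters, then $\zeta<\infty$ and the solution has a limit at time $\zeta$. We merge the clusters
which coincide at that time, and we start again. This defines a continuous $(\rt)^n$-valued
process, which we call the {\it coalescing system}.

\subsection{Main results}

We first show that the coalescing system is what (\ref{sden}) becomes without cutoff.

\begin{thm}\label{thmeps}
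Fix $n\geq2$ and any cutoff. As $\e\to0$, the solution of (\ref{sden}) converges in law in
$C(\rr_+,(\rt)^n)$ to the coalescing system with the same initial law. In the latter, all the
particles a.s. form a single cluster after a finite time.
\end{thm}

We denote by $\mu^n_t$ the empirical measure of the coalescing system. Our main result is that it
does not approximate the Landau equation, on any time interval.

\begin{thm}\label{main}
Let $T>0$, let $(f_t)_{t\in[0,T]}$ be any regular solution of (\ref{landau}), and let the initial
velocities be i.i.d. with law $f_0$. There are $\eta>0$ and $c>0$ such that for all $n$ large
enough, and for any cutoff,
$$
\limsup_{\e\to0}\PP\Big(\sup_{[0,T]}\cW_1(\mu^{n,\e}_t,f_t)\leq\eta\Big)
\leq\PP\Big(\sup_{[0,T]}\cW_1(\mu^{n}_t,f_t)\leq\eta\Big)\leq e^{-cn}.
$$
\end{thm}

We deduce this from a description of all the possible regular limits. For a sequence
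$g=(g_k)_{k\geq1}$, we set $\cK_k(g)=\frac12\sum_{l=1}^{k-1}\kappa_{l,k-l}\,g_lg_{k-l}$. We consider
the {\it Landau-Smoluchowski system}, whose unknown $F_k$ is the density of the clusters of size
$k$:
\begin{equation}\label{ls}
\begin{gathered}
\partial_tF_k=\tfrac12\nabla^2:\big[\Theta_k(a*\rho)F_k\big]-\dv\big[(b*\rho)F_k\big]
+\cK_k(F)-F_k\sum_{l\geq1}\kappa_{kl}F_l,\\
\rho=\sum_{k\geq1}kF_k,\qquad F_k(0)=\rho_0\indiq_{\{k=1\}}.
\end{gathered}
\end{equation}

\begin{thm}\label{limit}
There is a numerical constant $c_*>0$ with the following property. Let $(\rho_t)_{t\in[0,T]}$ be a
regular path, with $T\leq c_*/\max(1,\|\rho_0\|_\infty)$, and let the initial velocities be i.i.d.
with law $\rho_0$. Assume that
\begin{equation}\label{hyp}
\limsup_{n\to\infty}\frac1n\log\PP\Big(\sup_{[0,T]}\cW_1(\mu^n_t,\rho_t)\leq\eta\Big)=0
\quad\hbox{for all }\eta>0 .
\end{equation}
Then there are continuous functions $0\leq F_k\leq Ce^{-k}$ on $[0,T]\times\rt$ such that
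$\rho=\sum_kkF_k$ and such that (\ref{ls}) holds in the sense of distributions.
\end{thm}

Of course, (\ref{hyp}) holds if $\mu^n$ converges in probability to $\rho$, uniformly on $[0,T]$,
along a subsequence.

\subsection{Time discretization}

Let $\mu^{n,\e,N}_t$ be the empirical measure of the Euler scheme for (\ref{sden}) with step $1/N$,
see \cite[Section 1.6]{f}. For $n$ and $\e$ fixed, this scheme converges to (\ref{sden}) in mean
square, uniformly on $[0,T]$, by \cite[Theorem 6]{f}. Hence Theorem \ref{main} and the Portmanteau
theorem give the following.

\begin{cor}
In the setting of Theorem \ref{main}, for all $n$ large enough,
$$
\limsup_{\e\to0}\limsup_{N\to\infty}
\PP\Big(\sup_{[0,T]}\cW_1(\mu^{n,\e,N}_t,f_t)\leq\eta\Big)\leq e^{-cn}.
$$
\end{cor}

\subsection{Conclusion}

Refining the cutoff and the time step too much thus produces an error that cannot be reduced by
adding particles. In particular, no convergence estimate for (\ref{sden}) can be uniform in the
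cutoff. A formal expansion of (\ref{ls}) suggests the size of the error: the fraction of paired
particles is $8\pi t\int f_0^2+O(t^2)$, and
$$
\rho_t-f_t=-\frac{6\pi}{5}\,t^2\,\nabla^2:\big[f_0^2\,(a*f_0)^\circ\big]+O(t^3).
$$

Let us state what we do not prove. Theorem \ref{limit} identifies the regular limits of $\mu^n$, but
we do not show that $\mu^n$ converges. We do not quantify how small $\e$ has to be in terms of $n$.
Subsection \ref{heur} suggests that coalescence plays no role when $\e\gg1/n$, and we claim nothing
about such cutoffs, nor about time steps tied to $n$.

Several of our tools have been used elsewhere. The capture rate of attracting Brownian particles is
classical in physical chemistry, see Debye \cite{d}. Moments of inertia were used by
Fournier-Jourdain \cite{fj} to study collisions in the Keller-Segel particle system.
Hammond-Rezakhanlou \cite{hr} derived Smoluchowski's equation from Brownian particles whose
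coagulation is part of the model. Comparing the law of a particle system with a product density
is the approach of Jabin-Wang \cite{jw}, and weighted $L^p$ norms were used for this purpose by
Bresch-Jabin-Soler \cite{bjs}.

\subsection{Plan of the paper}

Section \ref{rem} contains the proof of Theorem \ref{thmeps}. It rests on an exact identity for the
inertia tensor of a group of particles, from which $\theta_k$ arises. In Section \ref{expo}, we
approximate the coalescing system by another process, whose forward equation has no zero order
term, and we deduce an exponential estimate. Theorems \ref{limit} and \ref{main} are proved in
Section \ref{mf}. Two elementary lemmas are gathered in the appendix.

\section{Removing the cutoff}\label{rem}

In this section, $n$ is fixed.

\subsection{Preliminaries}

We work with a class of processes larger than (\ref{sden}). Consider a cutoff, some numbers
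$\e'\in[0,\e]$, and some even, bounded, continuous functions $q^\e_{kl}=q^\e_{lk}:\rt\to\rr_+$,
which tend to $0$ uniformly on $\{|z|\geq\eta\}$ as $\e\to0$, for each $\eta>0$. The associated {\it
$\e$-system} is the following Markov process on the set of states.

\vip

$\bullet$ Between jumps, it solves (\ref{sdec}) with $A_u=\e'I+a_\e*\mu(x_u)$ and
$B_u=b_\e*\mu(x_u)$.

$\bullet$ At rate $q^\e_{k_uk_v}(x_u-x_v)$, the clusters $u,v$ are replaced by the cluster $u\cup
v$, placed at $(k_ux_u+k_vx_v)/(k_u+k_v)$.

\vip

This process is well-defined, because the square root of a nonnegative $C^2_b$ matrix field is
Lipschitz continuous \cite[Theorem 5.2.3]{sv}. We recover (\ref{sden}) when $\e'=0$, $q^\e=0$ and
all the clusters are singletons.

Let $D\subset\{1,\dots,n\}$ be a union of clusters, with cardinality $K$. We set
$$
\bar x=\frac1K\sum_{u\subset D}k_ux_u,\qquad y_u=x_u-\bar x,\qquad
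\cI=\sum_{u\subset D}k_u\,y_u\otimes y_u,\qquad J=\tr\cI .
$$
We write $A_u=A_u^{in}+A_u^{ex}$ and $B_u=B_u^{in}+B_u^{ex}$, where the first terms collect the
contributions of the clusters contained in $D$. The term $\e'I$ is put in $A_u^{ex}$. Finally,
$$
\bar A=\frac1K\sum_{u\subset D}k_uA_u^{ex},\qquad
\Gamma=\frac1{K^2}\sum_{u\subset D}k_u^2\,\Theta_{k_u}(A_u),
$$
and $\Lambda_K$ is the invertible linear map $\Lambda_K(M)=K(3K-1)M^\circ-\frac K3(\tr M)I$.

\begin{lem}\label{inertia}
Consider an $\e$-system, until a cluster of $D$ merges with a cluster outside $D$, or the solution
of (\ref{sdec}) on $[0,\zeta)$.

(i) The process $\bar x$ is continuous, with drift $K^{-1}\sum_{u\subset D}k_uB_u^{ex}$ and bracket
$\int\Gamma\,dt$.

(ii) The jumps of $\cI$ are nonpositive matrices. Between jumps,
\begin{equation}\label{dI}
d\cI=\Lambda_K\big(\Gamma-\Theta_K(\bar A)\big)dt
+\sum_{u\subset D}k_u\big(y_u\otimes B_u^{ex}+B_u^{ex}\otimes y_u\big)dt+dM .
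\end{equation}
Here $M$ is a continuous local martingale, and the brackets of $\tr M$ and of the entries of $M$
grow at rate at most $4K^2J\tr\Gamma$. In particular, between jumps,
\begin{equation}\label{dJ}
dJ=K(\tr\bar A-\tr\Gamma)dt+2\sum_{u\subset D}k_uy_u\cdot B_u^{ex}dt+d\tr M .
\end{equation}
\end{lem}

\begin{proof}
A merger inside $D$ leaves $\bar x$ unchanged and decreases $\cI$. Since $b_\e$ is odd,
$\sum_uk_uB_u^{in}=0$, and (i) follows. All the sums below are over the clusters of $D$.

We apply the It\^o formula to $\cI=\sum_uk_ux_u\otimes x_u-K\bar x\otimes\bar x$. The martingale
part is $dM=\sum_uk_u(y_u\otimes dm_u+dm_u\otimes y_u)$, where $m_u$ is the martingale part of
$x_u$. The bound on the brackets follows from $|y_u|^2\leq J$. Apart from the term containing
$B^{ex}$, the drift is
$$
H=\sum_uk_u\Theta_{k_u}(A_u)-K\Gamma+\sum_uk_u\big(y_u\otimes B_u^{in}+B_u^{in}\otimes y_u\big).
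$$
Set $U=\frac1n\sum_{u\neq v}k_uk_v\alpha_\e(|x_u-x_v|)(x_u-x_v)^{\otimes2}$, with $\alpha_\e(r)$
replaced by $r^{-3}$ in the case of (\ref{sdec}). By symmetrization, the last sum in $H$ equals
$-2U$. On the other hand,
$$
S:=\sum_uk_uA_u-K\bar A=\sum_uk_uA_u^{in}=(\tr U)I-U .
$$
Hence $-2U$ has trace $-\tr S$ and traceless part $2S^\circ$. This gives
$\tr H=K(\tr\bar A-\tr\Gamma)$ and
$$
H^\circ=\sum_uk_u(\theta_{k_u}+2)A_u^\circ-K\Gamma^\circ-2K\bar A^\circ .
$$
Since $\theta_k+2=3k\theta_k$, the first sum equals $3K^2\Gamma^\circ$. Therefore
$H^\circ=K(3K-1)(\Gamma^\circ-\theta_K\bar A^\circ)$, which proves (\ref{dI}).
\end{proof}

\begin{lem}\label{wp}
Equation (\ref{sdec}) has a unique solution on $[0,\zeta)$. If there are at least two clusters,
then a.s. $\zeta<\infty$ and the solution has a limit at time $\zeta$.
\end{lem}

\begin{proof}
Away from the diagonals, the coefficients are locally Lipschitz continuous by \cite[Theorem
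5.2.3]{sv}, and they are bounded before $\sigma_\eta$. This gives the first claim.

We use (\ref{dJ}) with $D=\{1,\dots,n\}$, so that there is no external field. Then
$J+n\int_0^t\tr\Gamma$ is a nonnegative local martingale on $[0,\zeta)$, and is thus a.s. bounded.
But $n^2\tr\Gamma\geq\sum_u\tr A_u\geq\frac2n\sum_{u\neq v}|x_u-x_v|^{-1}$. Consequently, a.s.,
\begin{equation}\label{energy}
\sup_{[0,\zeta)}J+\int_0^\zeta\Big(\tr\Gamma+\sum_{u\neq v}|x_u-x_v|^{-1}\Big)dt<\infty .
\end{equation}
As $|x_u-x_v|\leq2\sqrt J$, this forces $\zeta<\infty$. Moreover $\bar x$ is a local martingale with
finite bracket, so that the paths are bounded.

Let $\varphi\in C^2_c(\rt)$. After symmetrization of the terms containing $b$, the drift of
$\langle\mu_t,\varphi\rangle$ is bounded by $C\sum_{u\neq v}|x_u-x_v|^{-1}$. Its bracket grows at
rate at most $C\tr\Gamma$. By (\ref{energy}), $\langle\mu_t,\varphi\rangle$ converges as
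$t\uparrow\zeta$. Using a countable family of test functions, we see that $\mu_t$ a.s. converges
to a measure with finite support. The limit points of $x_u(t)$ form a connected subset of this
support, so that $x_u(t)$ converges.
\end{proof}

At time $\zeta$, at least two clusters coincide. The coalescing system is thus well-defined, and it
reduces to a single cluster after at most $n-1$ steps, each of finite duration.

\subsection{Convergence proof}

Theorem \ref{thmeps} follows from the next statement, by integration with respect to the initial
condition.

\begin{prop}\label{conv}
Let $\e_j\to0$. Let $Z^j$ be the $\e_j$-system starting from a deterministic state, whose vector of
velocities tends to some $y\in(\rt)^n$. Then $Z^j$, seen as a $(\rt)^n$-valued process, converges
in law, locally uniformly in time, to the coalescing system starting from $y$.
\end{prop}

\begin{proof}
We argue by induction on the number $m$ of distinct coordinates of $y$. We call {\it blocks} the
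$m$ corresponding subsets $D$ of $\{1,\dots,n\}$. For $j$ large, each initial cluster of $Z^j$ is
contained in a block. We denote by $Y=(Y_D)$ the solution of (\ref{sdec}) starting from $y$, whose
clusters are the blocks, and by $\sigma_\eta,\zeta$ its stopping times. These are infinite if
$m=1$.

Fix $T>0$, and fix $\eta>0$ smaller than the distances between the $m$ points. Let $\sigma^j_\eta$
be the first time the centers $\bar x_D$ of two blocks of $Z^j$ are at distance at most $\eta$. Let
$\tau^j$ be the minimum of $\sigma^j_\eta$, of $T$, and of the first time some $J_D$ reaches
$\eta_0^2$, where $\eta_0\in(0,\eta/4]$ is chosen below.

Before $\tau^j$, clusters of different blocks are at distance at least $\eta/2$. The probability
that two of them merge tends to $0$, so that we may suppress these jumps. Moreover
$|A_u^{ex}|+|B_u^{ex}|\leq C$, where $C$ depends on $n,\eta,T$, but not on $\eta_0$ or on $j$ large.
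We often drop the indices $j$ and $D$.

\vip

{\it Step 1.} We show that $\sup_{[0,\tau]}J\to0$ in probability. Let $p=1+1/(4n)$. By (\ref{dJ}),
the drift of $(J+\e^3)^p$ is at most
$$
p(J+\e^3)^{p-1}\big[C-K\tr\Gamma+2(p-1)K^2\tr\Gamma\big]
\leq p(J+\e^3)^{p-1}\big[C-\tfrac12\tr\Gamma\big],
$$
and its jumps are nonpositive. Let $d$ be the diameter of the block, so that $d^2/4\leq J\leq
nd^2$. Considering two clusters at distance $d$, we find
$$
K^2\tr\Gamma\geq\frac2n\,\alpha_\e(d)d^2\geq\frac{2c}{n}\,\frac{d^2}{(d+\e)^3}
\geq\frac{c}{4n}\min\Big(\frac1d,\frac{d^2}{\e^3}\Big).
$$
Hence we can choose $\eta_0$ and $C'$ such that $\tr\Gamma\geq2C$ whenever $C'\e^3\leq
J\leq\eta_0^2$. The drift is then at most $C''\e^{3(p-1)}$ before $\tau$. By optional stopping, for
all $\beta>0$,
$$
\PP\Big(\sup_{[0,\tau]}J\geq\beta\Big)
\leq\beta^{-p}\big[(J_0+\e^3)^p+C''T\e^{3(p-1)}\big]\to0 .
$$
In particular, $\PP(\tau^j<\sigma^j_\eta\land T)\to0$.

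\vip

{\it Step 2.} Taking expectations in (\ref{dJ}), and using that the jumps of $J$ are nonpositive, we
get $\E\int_0^\tau\tr\Gamma\,dt\leq C$. Together with Step 1, this shows that the brackets of $M$ at
time $\tau$ tend to $0$ in probability. There are at most $n-1$ jumps of $\cI$, each of norm at most
$\sup_{[0,\tau]}J$. The term containing $B^{ex}$ in (\ref{dI}) is bounded by $C\sqrt J$. Since
$\Lambda_K$ is invertible, (\ref{dI}) yields
$$
\sup_{t\leq\tau}\Big|\int_0^t\big(\Gamma-\Theta_K(\bar A)\big)ds\Big|\to0\quad\hbox{in probability.}
$$
By Step 1 again, uniformly on $[0,\tau]$ and in probability, $\bar A_D$ and the drift of $\bar x_D$
differ by $o(1)$ from
$$
\frac1n\sum_{D'\neq D}|D'|\,a(\bar x_D-\bar x_{D'})\quad\hbox{and}\quad
\frac1n\sum_{D'\neq D}|D'|\,b(\bar x_D-\bar x_{D'}).
$$
Finally, different blocks are driven by independent Brownian motions.

\vip

{\it Step 3.} The stopped centers are thus continuous semimartingales. Up to a uniform $o(1)$,
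their drifts and brackets are the time integrals of the coefficients of (\ref{sdec}), which are
bounded and continuous in the region considered. It follows, see \cite[Chapters VI and IX]{js}, that
$((\bar x_D(\cdot\land\tau^j))_D,\tau^j)$ is tight, and that any limit point solves the martingale
problem of (\ref{sdec}) stopped at the limiting time $\tau$.

By uniqueness, such a limit can be written $(Y_{\cdot\land\tau},\tau)$. The distances between the
$Y_D$ are at least $\eta$ on $[0,\tau]$, and one of them equals $\eta$ at time $\tau$ if $\tau<T$.
Hence $\sigma_\eta\land T\leq\tau\leq\lim_{\eta'\uparrow\eta}\sigma_{\eta'}\land T$. By monotonicity
in $\eta$, these two bounds a.s. coincide, except for countably many values of $\eta$. For all the
other values, Step 1 gives
$$
\big(Z^j_{\cdot\land\sigma^j_\eta\land T},\sigma^j_\eta\land T\big)\to
\big(Y_{\cdot\land\sigma_\eta\land T},\sigma_\eta\land T\big)\quad\hbox{in law.}
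$$
Since $T$ is arbitrary, this ends the proof when $m=1$.

\vip

{\it Step 4.} By Lemma \ref{wp}, the right-hand side a.s. tends to $(Y_{\cdot\land\zeta\land
T},\zeta\land T)$ as $\eta\to0$. We can thus find $\eta_j\to0$ such that, with
$\sigma^j=\sigma^j_{\eta_j}\land T$, the pair $(Z^j_{\cdot\land\sigma^j},\sigma^j)$ converges in law
to this limit. By the Skorokhod representation theorem, we may assume that the convergence is
almost sure.

On $\{\zeta\geq T\}$, we have $\sigma^j\to T$. On $\{\zeta<T\}$, $Z^j_{\sigma^j}$ tends to
$Y_\zeta$, which has fewer than $m$ distinct coordinates. By the strong Markov property and the
induction hypothesis, the conditional law of $Z^j_{\sigma^j+\cdot}$ then tends to that of the
coalescing system starting from $Y_\zeta$. This proves the convergence on $[0,T']$ for all $T'<T$.
\end{proof}

\section{An exponential estimate}\label{expo}

Let $(\rho_t)_{t\in[0,T]}$ be a regular path. We introduce the operators
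$$
\cA_kg=\tfrac12\Theta_k(a*\rho_t):\nabla^2g-\tfrac23(1-\theta_k)(b*\rho_t)\cdot\nabla g .
$$
By (\ref{ident}), $\dv\Theta_k(a)=\frac13(1+2\theta_k)b$, and thus
\begin{equation}\label{nondiv}
\tfrac12\nabla^2:\big[\Theta_k(a*\rho)g\big]-\dv\big[(b*\rho)g\big]=\cA_kg+c_k\rho g .
\end{equation}
The aim of this section is to prove the following estimate.

\begin{prop}\label{ld}
Let $g_k:[0,T]\times\rt\to(0,\infty)$, $k\geq1$, be of class $C^{1,2}$. Assume that for some $K$ and
$R$, $\nabla g_k(t,x)=0$ as soon as $k>K$ or $|x|\geq R$. Let $\lambda:[0,T]\times\rt\to\rr$ be
bounded, continuous, and Lipschitz in $x$ uniformly in $t$. Assume that
\begin{equation}\label{super}
g_1(0)\geq\rho_0\quad\hbox{and}\quad
\partial_tg_k\geq\cA_kg_k+\cK_k(g)-k\lambda g_k\quad\hbox{for all }k\geq1 .
\end{equation}
If the initial velocities are i.i.d. with law $\rho_0$, then for any Lipschitz function
$\ell:\rt\to\rr$,
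\begin{multline*}
\lim_{\eta\to0}\limsup_{n\to\infty}\frac2n\log
\PP\Big(\sup_{[0,T]}\cW_1(\mu^n_t,\rho_t)\leq\eta\Big)\\
\leq\int_0^T\langle\rho_t,\lambda_t\rangle dt+\langle\rho_T,\ell\rangle
+\sum_{k\geq1}\int_\rt g_k(T,x)e^{-k\ell(x)}dx-1 .
\end{multline*}
\end{prop}

\subsection{An auxiliary system}

By Proposition \ref{conv}, we may approximate the coalescing system by the $\e$-system of our
choice. We take $\alpha_\e(r)=(r^2+\e^2)^{-3/2}$ and $\e'=\e$, and we set
$$
c_k^\e=\tfrac12\nabla^2:\Theta_k(a_\e)-\dv b_\e,\qquad e_k^\e=b_\e-\dv\Theta_k(a_\e).
$$
With $s=|z|^2+\e^2$, we have $\dv b_\e=-6\e^2s^{-5/2}$ and $\Delta\tr
a_\e=\e^2s^{-7/2}(12\e^2-18|z|^2)$. Hence
$$
c_k^\e(z)=\e^2s^{-7/2}\big[(6-3\theta_k)s+(1-\theta_k)(2\e^2-3|z|^2)\big]\geq3\e^2s^{-5/2}>0 .
$$
Moreover $c^\e_k(z)=\e^{-3}c^1_k(z/\e)$. Both $\dv b_\e$ and $\Delta\tr a_\e$ have integral $-8\pi$,
so that $\int c_k^\e=c_k$. We also have $|a_\e(z)|\leq C/|z|$ and $|e^\e_k(z)|\leq C/|z|^2$, and
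$e_k^\e$ tends to $e_k:=\frac23(1-\theta_k)b$ uniformly away from $0$. We choose the merging rates
$$
q^\e_{kl}=\frac1n\big(lc_k^\e+kc_l^\e\big).
$$

Let $Z$ be this $\e$-system, starting from $n$ singletons with law $\rho_0^{\otimes n}$, and let
$\cL$ be its generator. Integrals over the set of states stand for $\sum_\pi\int dx$. We set
$\Sigma_u=\Theta_{k_u}(A_u)$ and $V_u=e^\e_{k_u}*\mu(x_u)$. Then
\begin{multline*}
\tfrac12\nabla_u^2:(\Sigma_uG)-\dv_u(B_uG)\\
=\tfrac12\Sigma_u:\nabla_u^2G-V_u\cdot\nabla_uG+\frac Gn\sum_{v\neq u}k_vc^\e_{k_u}(x_u-x_v).
\end{multline*}
Summed over $u$, the last term is exactly $G$ times the total merging rate. It thus cancels the loss
term of $\cL^*$, which is the reason for our choice of $q^\e$. We are left with
\begin{equation}\label{adj}
\cL^*G=\sum_{u\in\pi}\Big[\tfrac12\Sigma_u:\nabla_u^2G-V_u\cdot\nabla_uG
+\sum_{\{v,w\}}\int_\rt q^\e_{k_vk_w}(z)\,G(\pi^{vw},x^{vw,z})\,dz\Big].
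\end{equation}
The inner sum is over the ways of splitting $u$ into two clusters $v,w$. The state
$(\pi^{vw},x^{vw,z})$ is obtained by placing them at $x_u+k_wz/k_u$ and $x_u-k_vz/k_u$.

We apply this to the function
$$
G_t(\pi,x)=\prod_{u\in\pi}k_u!\,n^{1-k_u}g_{k_u}(t,x_u).
$$
Counting the splittings, we find
\begin{equation}\label{R}
\cR:=\frac{\cL^*G-\partial_tG}{G}=\sum_{u\in\pi}
\frac{\frac12\Sigma_u:\nabla^2g_{k_u}-V_u\cdot\nabla g_{k_u}+\cK^\e_{k_u}(g)-\partial_tg_{k_u}}
{g_{k_u}}(x_u),
\end{equation}
where
$$
\cK^\e_k(g)(x)=\frac12\sum_{l=1}^{k-1}\int_\rt\big((k-l)c_l^\e+lc^\e_{k-l}\big)(z)\,
g_l\Big(x+\frac{k-l}kz\Big)g_{k-l}\Big(x-\frac lkz\Big)dz .
$$
Each $g_k$ is uniformly continuous, and lies between two positive constants. Thus
$\cK_k^\e(g)\to\cK_k(g)$ uniformly as $\e\to0$, for each $k$.

\subsection{Proof of Proposition \ref{ld}}

We denote by $C$ a constant depending only on $\rho,g,\lambda,\ell$. We choose $\delta\in(0,1)$
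small and set $\eta=\delta^4$. We then take $n\geq2K\delta/\eta$, and finally $\e$ small in terms of
$n$ and $\delta$. Let $\Omega_t^\eta$ be the set of states such that $\cW_1(\mu,\rho_t)<\eta$.

\vip

{\it Step 1.} For $N>0$, let $P_t$ be the density of $Z_t$ when the process is killed at rate $N$
outside $\Omega^\eta_t$. It solves $\partial_tP=\cL^*P-N\indiq_{(\Omega_t^\eta)^c}P$. This is a
finite uniformly parabolic system. Its diffusion and drift coefficients are smooth and bounded, its
coupling operator is bounded on $L^2$, and $P_0\in L^2$. Hence $P\in C([0,T],L^2)\cap
L^2([0,T],H^1)$.

We set $h=P/G$. Using that $\cL(h^2)-2h\cL h\geq\sum_u\Sigma_u\nabla_uh\cdot\nabla_uh$, we get
\begin{equation}\label{L2}
\frac d{dt}\int h^2G\leq-\int G\sum_u\Sigma_u\nabla_uh\cdot\nabla_uh
+\int h^2G\big(\cR-2N\indiq_{(\Omega_t^\eta)^c}\big).
\end{equation}
For $n$ and $\e$ fixed, $\cR$ is bounded. We choose $N$ so large that $\cR-2N\leq-n\|\lambda\|_\infty$.

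\vip

{\it Step 2.} We bound $\cR$ on $\Omega_t^\eta$. Let $\chi:\rt\to[0,1]$ be smooth, with $\chi=0$ on
$\{|z|\leq1/2\}$ and $\chi=1$ on $\{|z|\geq1\}$. Let $(\Phi^\e,\Phi)$ be either
$(\Theta_k(a_\e),\Theta_k(a))$ or $(e_k^\e,e_k)$, with $k\leq K$.

The function $\chi(\cdot/\delta)\Phi$ is Lipschitz with constant $C\delta^{-3}$, and it is the
uniform limit of $\chi(\cdot/\delta)\Phi^\e$. Furthermore, $\Phi^\e(0)=0$ and
$|\Phi^\e|+|\Phi|\leq C|z|^{-2}$ for $|z|\leq1$. Since $\rho_t$ is bounded and
$\eta\delta^{-3}=\delta$, we deduce that on $\Omega_t^\eta$, for $\e$ small,
$$
|\Phi^\e*\mu(x_u)-\Phi*\rho_t(x_u)|\leq C\delta+CQ_u,\quad\hbox{where}\quad
Q_u=\frac1n\sum_{v\neq u}k_v\frac{\indiq_{\{|x_u-x_v|\leq\delta\}}}{|x_u-x_v|^2}.
$$
In (\ref{R}), the derivatives in $x$ vanish unless $u$ belongs to
$\mathcal U_R=\{u:k_u\leq K,\ |x_u|\leq R\}$. We now use (\ref{super}), and that
$\sum_uk_u\lambda_t(x_u)\leq n\langle\rho_t,\lambda_t\rangle+Cn\eta$. For $\e$ small, we obtain
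\begin{equation}\label{Rb}
\cR\leq n\langle\rho_t,\lambda_t\rangle+Cn\delta+C\sum_{u\in\mathcal U_R}Q_u
\quad\hbox{on }\Omega_t^\eta .
\end{equation}

\vip

{\it Step 3.} We absorb the last term with the dissipation. On $\Omega_t^{2\eta}$, two facts hold if
$\delta$ is small.

First, $\mu(\bar B(x,\delta))\leq\rho_t(B(x,2\delta))+2\eta/\delta\leq C\delta^3$ for all $x\in\rt$.

Second, $\Sigma_u\geq C^{-1}I$ for $u\in\mathcal U_{R+2}$. Indeed, $a_\e\geq a_1$, the function
$a_1$ is Lipschitz continuous, and $a_1*\rho_t(x)$ is positive definite and continuous in $(t,x)$.

Now fix $\pi$, two clusters $u\neq v$ with $k_u\leq K$, and all the velocities but $x_u$. Suppose
that some $x_u\in\bar B(x_v,\delta)$ with $|x_u|\leq R$ gives a state of $\Omega^\eta_t$. Moving
$x_u$ within this ball changes $\mu$ by at most $2K\delta/n\leq\eta$ for $\cW_1$. Hence every
$x_u\in\bar B(x_v,\delta)$ gives a state of $\Omega_t^{2\eta}$ with $u\in\mathcal U_{R+2}$. On this
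ball, $G$ varies by a factor at most $C$. We apply Lemma \ref{hardy} there, multiply by $k_v/n$,
integrate the other variables and sum over $u,v,\pi$. This gives
\begin{align*}
\int_{\Omega_t^\eta}h^2G\sum_{u\in\mathcal U_R}Q_u
&\leq C\int_{\Omega_t^{2\eta}}G\sum_{u\in\mathcal U_{R+2}}\mu(\bar B(x_u,\delta))
\big(|\nabla_uh|^2+\delta^{-2}h^2\big)\\
&\leq C\delta^3\int G\sum_u\Sigma_u\nabla_uh\cdot\nabla_uh+Cn\delta\int h^2G .
\end{align*}
For $\delta$ small, we conclude from (\ref{L2}) and (\ref{Rb}) that
$$
\frac d{dt}\int h^2G\leq n\big(\langle\rho_t,\lambda_t\rangle+C\delta\big)\int h^2G .
$$
At time $0$, $\int h^2G=(\int\rho_0^2/g_1(0))^n\leq1$. By the Gronwall Lemma,
\begin{equation}\label{gron}
\int h_T^2G_T\leq\exp\Big(n\int_0^T\langle\rho_t,\lambda_t\rangle dt+Cn\delta\Big).
\end{equation}

\vip

{\it Step 4.} A path which stays in $\Omega_t^\eta$ is never killed. By the Cauchy-Schwarz
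inequality,
$$
\PP\big(Z_t\in\Omega_t^\eta\hbox{ for all }t\leq T\big)^2
\leq\Big(\int_{\Omega_T^\eta}P_T\Big)^2\leq\int h_T^2G_T\times\int_{\Omega_T^\eta}G_T .
$$
On $\Omega_T^\eta$, we have $\sum_uk_u\ell(x_u)\leq n\langle\rho_T,\ell\rangle+Cn\eta$. Setting
$\nu_k=\int g_k(T)e^{-k\ell}$ and using Lemma \ref{comb}, we get
\begin{align*}
\int_{\Omega_T^\eta}G_T&\leq e^{n\langle\rho_T,\ell\rangle+Cn\eta}
\sum_\pi\prod_{u\in\pi}k_u!\,n^{1-k_u}\nu_{k_u}\\
&\leq3\sqrt n\,\exp\Big(n\Big[\langle\rho_T,\ell\rangle+\sum_k\nu_k-1+C\eta\Big]\Big).
\end{align*}
This bound and (\ref{gron}) do not depend on $\e$. By Proposition \ref{conv} and the Portmanteau
theorem,
$$
\PP\Big(\sup_{[0,T]}\cW_1(\mu^n_t,\rho_t)\leq\eta/2\Big)
\leq\liminf_{\e\to0}\PP\big(Z_t\in\Omega_t^\eta\hbox{ for all }t\leq T\big).
$$
It only remains to let $n\to\infty$, and then $\delta\to0$. \hfill$\square$

\section{The mean-field limit}\label{mf}

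Let $(\rho_t)_{t\in[0,T]}$ be a regular path and $L=\max(1,\|\rho_0\|_\infty)$. For $\Lambda>0$,
we set
$$
m_k(t)=e^3L\,k^{-2}e^{k(\Lambda t-3)} .
$$
We have $\kappa_{l,k-l}\leq7\pi k$ and $\sum_{l<k}l^{-2}(k-l)^{-2}\leq14k^{-2}$. There is thus a
numerical constant $C_0\geq1$ such that, whatever $\Lambda$,
\begin{equation}\label{Km}
\cK_k(m)\leq C_0Lk\,m_k .
\end{equation}
We choose $\Lambda=5C_0L$ and $c_*=1/(5C_0)$, and we assume that $T\leq c_*/L=1/\Lambda$. Then
$m_k\leq e^3Le^{-2k}$ on $[0,T]$.

We first solve a truncated version of (\ref{ls}), in which $\rho$ is given.

\begin{lem}\label{frozen}
For each $K\geq1$, there are $p_1,\dots,p_K\in C^1([0,T],\cS(\rt))$ such that, for $k\leq K$,
\begin{equation}\label{eqp}
\partial_tp_k=\cA_kp_k+\cK_k(p)-k\lambda p_k,\qquad p_k(0)=\rho_0\indiq_{\{k=1\}},
\end{equation}
where $\lambda=\sum_{l\leq K}c_lp_l$. They satisfy $0\leq p_k\leq m_k$ and, for all $t\in[0,T]$,
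\begin{equation}\label{number}
\sum_{k\leq K}\int_\rt p_k(t,x)dx+\int_0^t\langle\rho_s,\lambda_s\rangle ds\leq1 .
\end{equation}
\end{lem}

\begin{proof}
The coefficients of $\cA_k$ are continuous in $t$ and bounded with all their derivatives in $x$, and
its second order part is nonnegative. The linear Cauchy problem for $\partial_t-\cA_k$ is therefore
well-posed in all the Sobolev spaces, see Oleinik-Radkevich \cite{or}. The same holds with
polynomial weights, since conjugation by $(1+|x|^2)^j$ gives an operator of the same type. The
nonlinear terms of (\ref{eqp}) are quadratic and contain no derivative. A Picard iteration and the
usual tame product estimates thus give a solution with values in $\cS(\rt)$, as long as it remains
bounded.

Recall that $\cK_k(p)$ involves only $p_1,\dots,p_{k-1}$. Seeing $\lambda$ as a given potential, the
maximum principle shows by induction on $k$ that $p_k\geq0$. Hence $\lambda\geq0$. A second
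induction, using (\ref{Km}) and $\partial_tm_k=\Lambda km_k$, gives $p_k\leq m_k$. The solution
thus exists on $[0,T]$.

We set $p_k=0$ for $k>K$. By (\ref{nondiv}), $\sum_k\int\cA_kp_k=-\langle\rho,\lambda\rangle$. By
(\ref{const}),
$$
\sum_{k\leq K}\cK_k(p)\leq\frac12\sum_{k,l}(lc_k+kc_l)p_kp_l=\lambda\sum_kkp_k .
$$
Integrating (\ref{eqp}) and summing over $k$, we obtain (\ref{number}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
{\it Step 1.} We fix $K$ and build functions satisfying (\ref{super}). Let $p_k,\lambda$ be as in
Lemma \ref{frozen}, with $p_k=0$ for $k>K$. Let $\psi=\psi_0(\cdot/R)$, where $\psi_0:\rt\to[0,1]$ is
smooth, supported in the unit ball, and equal to $1$ near $0$. We set
$$
g_k=\psi p_k+w_k,\qquad w_k=e^{k-K}m_k .
$$
We choose $R$ so large that $g_1(0)\geq\rho_0$ and that $|\cA_k(\psi p_k)-\psi\cA_kp_k|\leq w_k$ for
all $k\leq K$. Each of the products $p_lw_{k-l}$, $w_lp_{k-l}$ and $w_lw_{k-l}$ is at most
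$e^{k-K}m_lm_{k-l}$. Hence, by (\ref{Km}),
$$
\cK_k(g)\leq\psi\cK_k(p)+3C_0Lk\,w_k .
$$
If $k>K$, we also have $\cK_k(p)\leq\cK_k(m)\leq C_0Lk\,w_k$. Using (\ref{eqp}) when $k\leq K$, and
that $\lambda\geq0$, we find in all cases
$$
\cA_kg_k+\cK_k(g)-k\lambda g_k-\partial_t(\psi p_k)\leq(4C_0Lk+1)w_k\leq\Lambda kw_k=\partial_tw_k .
$$
This is (\ref{super}).

\vip

{\it Step 2.} Let $t\in(0,T]$, let $r>0$, and let $\varphi\in C^\infty_c(\rt)$ with
$|\varphi|\leq1/2$. We apply Proposition \ref{ld} on $[0,t]$ with $\ell(x)=\varphi(x)+(|x|-r)_+$. By
(\ref{hyp}), its left-hand side vanishes. Since $w_k\leq e^3Le^{-K-k}$, we have
$$
\sum_k\int g_k(t)e^{-k\ell}\leq\sum_k\int p_k(t)e^{-k\varphi}+CLe^{-K}(1+r)^3,
$$
where $C$ is a numerical constant. Recalling (\ref{number}), we arrive at
\begin{equation}\label{tilt}
0\leq\langle\rho_t,\varphi\rangle+\sum_k\int p_k(t)\big(e^{-k\varphi}-1\big)
+\langle\rho_t,(|x|-r)_+\rangle+CLe^{-K}(1+r)^3 .
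\end{equation}

\vip

{\it Step 3.} We now let $K\to\infty$. For each $k$, the functions $p_k$ solve the same locally
uniformly parabolic equation with the same smooth initial condition, up to source terms which are
bounded uniformly in $K$. By local parabolic regularity \cite{lsu}, they are locally equicontinuous
on $[0,T]\times\rt$. Along a subsequence, each $p_k$ thus converges locally uniformly to a
continuous function $F_k$, with $0\leq F_k\leq m_k$. In the sense of distributions,
\begin{equation}\label{eqF}
\partial_tF_k=\cA_kF_k+\cK_k(F)-kF_k\sum_lc_lF_l,\qquad F_k(0)=\rho_0\indiq_{\{k=1\}}.
\end{equation}
Letting $K\to\infty$ and then $r\to\infty$ in (\ref{tilt}), we get
$$
0\leq\langle\rho_t,\varphi\rangle+\sum_k\int F_k(t)\big(e^{-k\varphi}-1\big).
$$
We replace $\varphi$ by $s\varphi$, divide by $|s|$, and let $s\to0$ from both sides. This shows that
$\rho_t=\sum_kkF_k(t)$. Consequently $\sum_l\kappa_{kl}F_l=c_k\rho+k\sum_lc_lF_l$, and (\ref{eqF})
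is nothing but (\ref{ls}), by (\ref{nondiv}).
\end{proof}

We finally show that (\ref{ls}) and (\ref{landau}) are never compatible.

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality follows from Theorem \ref{thmeps} and the Portmanteau theorem. For the second
one, we may reduce $T$ and assume that $T\leq c_*/\max(1,\|f_0\|_\infty)$. If no pair $(\eta,c)$ is
suitable, then (\ref{hyp}) holds with $\rho=f$. Theorem \ref{limit} then provides a solution
$(F_k)$ of (\ref{ls}) with $\sum_kkF_k=f$.

We multiply (\ref{ls}) by $k$ and sum over $k$, so that the coagulation terms cancel. With $A=a*f$,
we have $\Theta_k(A)=A-(1-\theta_k)A^\circ$. Subtracting (\ref{landau}), we get
$$
\nabla^2:(\omega A^\circ)=0,\quad\hbox{where}\quad\omega=\sum_{k\geq2}k(1-\theta_k)F_k .
$$
The function $\omega$ is continuous and $0\leq\omega\leq f$. In particular, this identity holds for
each $t$.

By (\ref{ident}), $A=\nabla^2\Psi$ with $\Psi=|\cdot|*f$. Since $\Psi$ has bounded first and second
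derivatives, and since $\omega$ decays rapidly, we may use $\Psi$ as a test function. This gives
$$
\int_\rt\omega\,A^\circ:A^\circ\,dx=0 .
$$
Thus $A^\circ$ vanishes on the open set $\{\omega_t>0\}$. But (\ref{ident}) also shows that
$$
\nabla^2:A^\circ=\dv(b*f)-\tfrac13\Delta\tr A=-\tfrac{16\pi}3f .
$$
Hence $f_t=0$ on $\{\omega_t>0\}$. As $\omega\leq f$, this set is empty. Therefore $F_k=0$ for all
$k\geq2$, and $F_1=f$. The equation for $F_2$ now reads $0=\cK_2(F)=4\pi f^2$, which is absurd.
\end{proof}

\section{Appendix}

We have used the following local Hardy inequality.

\begin{lem}\label{hardy}
For $\delta>0$, $B=B(0,\delta)\subset\rt$ and $h\in H^1(B)$,
$$
\int_B\frac{h^2}{|x|^2}\,dx\leq4\int_B|\nabla h|^2dx+\frac6{\delta^2}\int_Bh^2dx .
$$
\end{lem}

\begin{proof}
By density, we may assume that $h$ is smooth. The field $\xi(x)=(|x|^{-2}-\delta^{-2})x$ vanishes on
$\partial B$, and satisfies $|\xi|\leq1/|x|$ and $\dv\xi=|x|^{-2}-3\delta^{-2}$. Hence
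$$
\int_B\frac{h^2}{|x|^2}-\frac3{\delta^2}\int_Bh^2=-2\int_Bh\,\xi\cdot\nabla h
\leq\frac12\int_B\frac{h^2}{|x|^2}+2\int_B|\nabla h|^2 . \qedhere
$$
\end{proof}

We end with a bound on sums over the partitions $\pi$ of $\{1,\dots,n\}$.

\begin{lem}\label{comb}
For any nonnegative sequence $(\nu_k)_{k\geq1}$,
$$
\sum_\pi\prod_{u\in\pi}k_u!\,n^{1-k_u}\nu_{k_u}\leq3\sqrt n\,\exp\Big(n\sum_k\nu_k-n\Big).
$$
\end{lem}

\begin{proof}
By the exponential formula, the left-hand side is $n!\,n^{-n}$ times the coefficient of $s^n$ in
$\exp(n\sum_k\nu_ks^k)$. This coefficient is at most the value of the series at $s=1$, and
$n!\leq3\sqrt n\,n^ne^{-n}$.
\end{proof}

\end{document}
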